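\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Z}{\mathbb Z}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The quadratic threshold for induced $p$-filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersen proved that for $p\geq h(h-2)$ every composition series of a baby Verma module with dominant highest weight induces a $p$-filtration of the corresponding dual Weyl module. We show that no subquadratic bound suffices in this theorem. For $SL_n$ we find the threshold asymptotically: the theorem holds for $p\geq \frac12(n-1)(n+2)$, and for large $n$ it fails at every prime between $2n-2$ and $\frac12(n-26\log n)^2$.
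\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a simple, simply connected algebraic group $G$ over $k$ with Coxeter number $h$. Let $T\subset B$ be a maximal torus and a Borel subgroup, the roots of $B$ being the negative ones. We write $S$ for the simple roots and $X\supset X^+\supset X_1$ for the sets of all, dominant and restricted weights. Any $\mu\in X$ is uniquely $\mu^0+p\mu^1$ with $\mu^0\in X_1$. For $\lambda\in X^+$ we have the dual Weyl module $\nabla(\lambda)=\Ind_B^G\lambda$, the Weyl module $\Delta(\lambda)$ and the simple module $L(\lambda)$. Frobenius twists are denoted $M^{(1)}$, and $H_1$ is the Frobenius kernel of a group $H$. A $p$-filtration of a $G$-module is a filtration whose factors have the form $L(\mu^0)\otimes\nabla(\mu^1)^{(1)}$ with $\mu\in X^+$.

There is a standard way to look for a $p$-filtration of $\nabla(\lambda)$. Choose a composition series
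$$0=F_0\subset F_1\subset\cdots\subset F_l=\hat Z_1(\lambda)$$
of the $G_1B$-module $\hat Z_1(\lambda)=\Ind_B^{G_1B}\lambda$, with factors $L(\mu_j^0)\otimes p\mu_j^1$. The modules $\Ind_{G_1B}^GF_j$ filter $\nabla(\lambda)$, and there are inclusions
\begin{equation}\label{incl}
\Ind_{G_1B}^GF_j\,/\,\Ind_{G_1B}^GF_{j-1}\ \subset\ L(\mu_j^0)\otimes\nabla(\mu_j^1)^{(1)}.
\end{equation}
We say that the series \emph{induces a $p$-filtration} if for every $j$ the left hand side is either zero or equal to the right hand side. Andersen \cite{A19} proved that when $p\geq h(h-2)$ this happens for all $\lambda\in X^+$ and all composition series.

Several neighbouring results need only $p\geq 2h-2$, so one may suspect that the quadratic bound comes from wasteful estimates. We prove that it does not, and for $SL_n$ we determine the leading term of the true bound. Here $\log$ is the natural logarithm.

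\begin{thm}\label{main}
Let $G=SL_n$.
\begin{enumerate}
\item Suppose $p\geq\frac12(n-1)(n+2)$. Then for all $\lambda\in X^+$ every composition series of $\hat Z_1(\lambda)$ induces a $p$-filtration of $\nabla(\lambda)$.
\item Suppose that $n$ is sufficiently large and that
$$2n-2\leq p\leq \tfrac12(n-26\log n)^2.$$
Then there are $\lambda\in X^+$ and a $G_1B$-submodule $F\subset\hat Z_1(\lambda)$ such that $\Ind_{G_1B}^GF$ has no $p$-filtration. In particular, no composition series passing through $F$ induces a $p$-filtration.
\end{enumerate}
\end{thm}

Our main contribution is (2). We prove it for every $G$ whose Dynkin diagram contains $A_{n-1}$, with $2h-2$ in place of $2n-2$, see Theorem \ref{general}. So the threshold has order $h^2$ in all classical types.

Both parts come from describing Weyl modules by generators and relations over $B$. In Section 2 this lets us compute one $\Ext$-group at a time on a Levi subgroup adapted to it, and (1) follows. In Section 3 we use the same relations to build a $B$-module for $SL_m$, with $m$ close to $\sqrt{2p}$, whose induction has no good filtration. Up to a character it is contained in an $SL_m$-module with all dominant weights in the lowest alcove. In Section 4 we place the Frobenius twist of that module inside some $\hat Z_1(\lambda)$. This raises the rank by only $O(\log m)$, which is why the two bounds match.

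The question whether all $\nabla(\lambda)$ have $p$-filtrations goes back to Jantzen \cite{J80}, who settled it for $\lambda$ far from the walls of $X^+$. A positive answer for $p\geq 2h-2$ was claimed in \cite{A01} and withdrawn in the appendix of \cite{A19}. Parshall and Scott \cite{PS} obtained this bound assuming Lusztig's character formula, which by \cite{W} can fail at primes exponential in the rank. Bendel, Nakano, Pillen and Sobaje found counterexamples at small primes \cite{BNPS1}, \cite{BNPS2}, and they ask in \cite{BNPS3} whether $p>h$ suffices. We do not decide whether a linear bound suffices for the mere existence of a $p$-filtration: the modules $\nabla(\lambda)$ in (2) may have $p$-filtrations which avoid $\Ind_{G_1B}^GF$. Our result says that a proof of such a bound by induction from $G_1B$ has to select the composition series.

\section{The upper bound}

\subsection{Conventions and recollections}
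All modules are finite dimensional, and our general reference is \cite{RAG}. For $I\subset S$ let $P_I\supset B$ be the corresponding parabolic subgroup and $K_I\supset T$ its Levi factor. The $K_I$-modules $\nabla_I(\nu)$, $\Delta_I(\nu)$, $L_I(\nu)$ are also regarded as $P_I$-modules. The weight spaces of $\Delta(\nu)$ with weights in $\nu+\Z I$ form a $K_I$-submodule isomorphic to $\Delta_I(\nu)$. Moreover, $[\nabla(\nu):L(\mu)]=[\nabla_I(\nu):L_I(\mu)]$ when $\nu-\mu\in\Z I$, see \cite[II.5.21]{RAG}.

Let $U$ be the unipotent radical of $B$. For $\alpha\in S$ let $f_\alpha^{(r)}\in\Dist(U)$ be the divided powers of a root vector for $-\alpha$. The module $\Delta(\nu)$ is generated over $\Dist(U)$ by a highest weight vector $v_\nu$, whose annihilator is the left ideal generated by the $f_\alpha^{(r)}$ with $\alpha\in S$ and $r>\langle\nu,\alpha^\vee\rangle$. (This holds over $\Z$ by \cite[Theorems 14.3.2 and 14.4.11]{Lu}.) So for a $B$-module $N$, evaluation at $v_\nu$ gives
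\begin{equation}\label{pres}
\Hom_B(\Delta(\nu),N)=\{v\in N_\nu\mid f_\alpha^{(r)}v=0\text{ for }\alpha\in S,\ r>\langle\nu,\alpha^\vee\rangle\}.
\end{equation}
A $B$-homomorphism between $G$-modules is a $G$-homomorphism.

A $G$-module $M$ has a good filtration if and only if $\Ext^1_G(\Delta(\nu),M)=0$ for all $\nu\in X^+$. Modules with good filtrations are closed under tensor products and under cokernels of injections, see \cite[II.4.16, II.4.17, II.4.21]{RAG}.

Suppose $p\geq2h-2$. For $\mu\in X_1$ the projective cover of the $G_1$-module $L(\mu)$ extends to a $G$-module $Q(\mu)$, see \cite{J80} or \cite[II.11.11]{RAG}. As in \cite{KN}, we use the exact functor
$$\Phi_\mu=\Hom_{G_1}(Q(\mu),-)^{(-1)}.$$
It takes $G$-modules to $G$-modules and $G_1B$-modules to $B$-modules, and
\begin{equation}\label{commute}
\Phi_\mu\circ\Ind_{G_1B}^G\cong\Ind_B^G\circ\,\Phi_\mu .
\end{equation}
For $\mu'\in X_1$ it sends $L(\mu')\otimes M^{(1)}$ to $M$ if $\mu'=\mu$ and to $0$ otherwise. In particular, it takes modules with a $p$-filtration to modules with a good filtration.

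\subsection{A local criterion}
The argument in \cite{A19} passes through a parabolic subgroup depending on $\lambda$. We let the parabolic subgroup depend on the Weyl module against which we test.

\begin{lem}\label{local}
Let $N$ be a $B$-module and $\nu\in X^+$. Put
$$I=\{\alpha\in S\mid N_{\nu-r\alpha}\neq0\text{ for some }r>\langle\nu,\alpha^\vee\rangle\}.$$
Suppose that $\nabla_I(\eta)$ is simple for every $I$-dominant weight $\eta$ of $N$. Then $\Ext^1_G(\Delta(\nu),\Ind_B^GN)=0$.
\end{lem}

\begin{proof}
Set $M=\Ind_B^GN$ and $M'=\Ind_B^{P_I}N$, and consider an extension of $G$-modules
$$0\to M\to Y\to\Delta(\nu)\to0.$$
Pushing out along the evaluation maps $M\to M'\to N$ gives a $P_I$-module $Y'$ and a $B$-module $Y''$. They are extensions of $\Delta(\nu)$ by $M'$ and by $N$, respectively.

The module $M'$ has a filtration whose factors are submodules of the simple modules $\nabla_I(\eta)$. Hence it has a good filtration over $K_I$, and the inclusion $\Delta_I(\nu)\subset\Delta(\nu)$ lifts to a $K_I$-homomorphism $\Delta_I(\nu)\to Y'$. Let $y\in Y''$ be the resulting image of $v_\nu$, and let $r>\langle\nu,\alpha^\vee\rangle$. If $\alpha\in I$ then $f_\alpha^{(r)}y=0$, because this relation holds in $\Delta_I(\nu)$. If $\alpha\notin I$ then $f_\alpha^{(r)}y\in N_{\nu-r\alpha}=0$. By \eqref{pres} the extension $Y''$ splits.

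Thus the evaluation map $M\to N$ extends to a $B$-homomorphism $Y\to N$. Frobenius reciprocity turns this into a retraction $Y\to M$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(1)}
Let $G=SL_n$. We regard weights as vectors in $\mathbb R^n$ with coordinate sum $0$, so that the simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$. Fix $\lambda\in X^+$ and put
$$c=(\lambda+\rho)/p,\qquad \ell_i=\langle c,\alpha_i^\vee\rangle,\qquad b=(n-1)/2.$$
The weights of $\hat Z_1(\lambda)$ are those of the Steinberg module shifted by $\lambda-(p-1)\rho$. If $L(\mu)\otimes p\eta$ is a composition factor, then $w\mu+p\eta$ is such a weight for every $w$ in the Weyl group. Averaging over $w$ we obtain
\begin{equation}\label{box}
\eta+\rho=c+\gamma\quad\text{with }|\gamma_j|<b\text{ for all }j.
\end{equation}

We claim that $\Ind_B^GN$ has a good filtration whenever all weights $\eta$ of the $B$-module $N$ satisfy \eqref{box}. Take $\nu\in X^+$, write $\nu+\rho=c+\delta$, and let $I$ be as in Lemma \ref{local}. If $\alpha_i\in I$, then for some $r\geq\ell_i+\delta_i-\delta_{i+1}$ the vector $\gamma=\delta-r\alpha_i$ has all $|\gamma_j|<b$. Since $\gamma_i\leq\delta_{i+1}-\ell_i$ and $\gamma_{i+1}\geq\ell_i+\delta_i$, we get
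$$\ell_i<b+\delta_{i+1}\quad\text{and}\quad\ell_i<b-\delta_i.$$
So $\ell_i+\ell_{i+1}<2b$ when $\alpha_i,\alpha_{i+1}\in I$. We also have $\ell_i<2b$ for $\alpha_i\in I$, because $\langle c+\gamma,\alpha_i^\vee\rangle<0$.

Let $\beta$ be the highest root of a connected component of $I$ with $s$ nodes. Grouping the nodes in pairs, we find for every weight $\eta$ of $N$ that
$$\langle\eta+\rho,\beta^\vee\rangle<2b\lceil s/2\rceil+2b\leq\tfrac12(n-1)(n+2)\leq p.$$
Hence $\nabla_I(\eta)$ is simple if $\eta$ is $I$-dominant, and Lemma \ref{local} proves the claim.

Our bound implies $p\geq2h-2$. Given a composition series of $\hat Z_1(\lambda)$, apply $\Phi_{\mu_j^0}$ to \eqref{incl}. By \eqref{commute} and the claim, the left hand side becomes a submodule of $\nabla(\mu_j^1)$ with a good filtration. Such a submodule is zero or everything. Every submodule of the right hand side of \eqref{incl} has the form $L(\mu_j^0)\otimes M^{(1)}$, so the series induces a $p$-filtration. \qed

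\section{An obstruction to good filtrations}

In this section the group is $SL_m$ with $m=2d+1\geq7$. Let $V$ be the natural module with basis $x_1,\dots,x_m$. We write $\theta$ for the highest root, $\omega_i$ for the fundamental weights, and $f_i=f_{\alpha_i}$. Put $t=\lceil24\log m\rceil$ and assume
\begin{equation}\label{range}
(t+2)(m-1)\leq p\leq(d-1)(m-1).
\end{equation}
The weight
\begin{equation}\label{sigma}
\sigma=\sum_{a=1}^{d-1}(\omega_a+\omega_{m-a})=(d-1,\dots,1,0,0,0,-1,\dots,1-d)
\end{equation}
satisfies $\langle\sigma+\rho,\theta^\vee\rangle=2m-4<p$. Thus $L(\sigma)=\nabla(\sigma)$.

\begin{prop}\label{bad}
There are a module $E=\Lambda^{a_1}V\otimes\cdots\otimes\Lambda^{a_t}V\otimes L(\sigma)$, weights $\kappa\in X^+$ and $\nu\in\rho+X^+$, and a $B$-submodule $N\subset E\otimes\kappa$ with the following property. There is a surjective $B$-homomorphism $\pi:\Delta(\nu)\to N$ which does not extend along the inclusion $\Delta(\nu)\subset\Delta(\nu-\omega_1)\otimes V$.
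\end{prop}

We shall generate $N$ by a vector $g\otimes w$. The first factor keeps $\pi$ injective on certain weight spaces. The second makes $\nu$ large.

\subsection{The first factor}

\begin{lem}\label{sets}
There are subsets $J_1,\dots,J_t$ of $\{1,\dots,m\}$ with the following property. Whenever $i<m$, $a<b$ and $(a,b)\neq(i,i+1)$, some $J_s$ contains $a$, does not contain $b$, and contains both or neither of $i,i+1$.
\end{lem}

\begin{proof}
A uniformly random subset works for a given triple $(i,a,b)$ with probability $1/8$. There are fewer than $m^3$ triples, and $m^3(7/8)^t<1$.
\end{proof}

Fix such subsets and put $a_s=|J_s|$. Write $x_J$ for the exterior product of the $x_j$ with $j\in J$, and set $g=x_{J_1}\otimes\cdots\otimes x_{J_t}$. For $i<m$ let $g_i$ be the tensor product of those $x_{J_s}$ for which $J_s$ contains both or neither of $i,i+1$. Then $f_i^{(r)}g_i=0$ for $r>0$.

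Let $U^i$ be the unipotent radical of $P_{\{\alpha_i\}}$, and let $D_i$ be the sum of the weight spaces of $\Dist(U^i)$ with weights in $-\theta+\Z\alpha_i$.

\begin{lem}\label{free}
The map $u\mapsto ug_i$ is injective on $D_i$.
\end{lem}

\begin{proof}
For $a<b$ let $E_{ba}$ be the root vector sending $x_a$ to $x_b$. Call $a$ its source and $b$ its target, and attach to it the interval $\{a,\dots,b-1\}$. The space $D_i$ has a basis of PBW monomials in the $E_{ba}$ with $(a,b)\neq(i,i+1)$, in which each node $j\neq i$ lies in exactly one interval. Every interval contains such a node. So no factor is repeated, and no interval of a monomial contains another. Consequently the sources of a monomial are distinct, so are its targets, and these two sets determine the monomial.

Let $0\neq u\in D_i$. Choose a monomial $u_0$ occurring in $u$ with the largest number $l$ of factors. By Lemma \ref{sets} we can assign to each factor $E_{ba}$ of $u_0$ a tensor factor $x_{J_s}$ of $g_i$ with $a\in J_s$ and $b\notin J_s$. Let $J'_s$ arise from $J_s$ by replacing $a$ by $b$ for all $E_{ba}$ assigned to it, and let $g'$ be the tensor product of the $x_{J'_s}$. Then $\sum_s|J_s\setminus J'_s|=l$.

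A root vector replaces one element of one subset. So a monomial with at most $l$ factors can produce $g'$ from $g_i$ only if it has exactly $l$ factors, each replacing an element of some $J_s\setminus J'_s$ by an element of $J'_s\setminus J_s$. It then has the same sources and targets as $u_0$, and hence equals $u_0$. The sources also determine on which tensor factor each root vector must act. Therefore the coefficient of $g'$ in $ug_i$ is, up to sign, the coefficient of $u_0$ in $u$.
\end{proof}

\subsection{The second factor}
For a nonzero vector $v$ put $\deg_i v=\max\{r\mid f_i^{(r)}v\neq0\}$. This is the degree of the orbit map of $v$ under the root subgroup for $-\alpha_i$. So it is additive for tensor products, and for products in the integral domain $\bigoplus_\mu\nabla(\mu)\subset k[SL_m]$.

\begin{lem}\label{long}
There is a weight vector $w\in L(\sigma)$ such that $\deg_iw\geq1$ for all $i$ and
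$$\sum_{i=1}^{m-1}(\deg_ig+\deg_iw+1)=p+1.$$
\end{lem}

\begin{proof}
Set $z=p+1-\sum_i(\deg_ig+1)$. As $\deg_ig\leq t$, \eqref{range} gives $m\leq z\leq(d-1)(m-1)$. So $z=q(m-1)+s$ with $1\leq q\leq d-2$ and $1\leq s\leq m-1$. We take $w=w_1\cdots w_{d-1}$ with $w_a\in\nabla(\omega_a+\omega_{m-a})$ chosen as follows.

We have $\nabla(\omega_1+\omega_{m-1})=\mathfrak{sl}_m$. Let $w_1$ be a diagonal matrix with $\alpha_i(w_1)\neq0$ exactly for $i\leq s$. Then $\sum_i\deg_iw_1=s$.

For every $a$ and $i$, the module $\nabla(\omega_a+\omega_{m-a})$ has $-\alpha_i$ as a weight but not $-2\alpha_i$. Since $p>2$, the operator $f_i$ is therefore nonzero on the zero weight space. For $2\leq a\leq q+1$ let $w_a$ be a general vector of weight zero, so that $\deg_iw_a=1$ for all $i$. For $a>q+1$ let $w_a$ be a lowest weight vector, so that all $\deg_iw_a=0$.
\end{proof}

\subsection{Proof of Proposition \ref{bad}}
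Put $v=g\otimes w\in E$, $\nu_i=\deg_iv$ and $\nu=\sum_i\nu_i\omega_i$. Then
$$1\leq\nu_i<p\quad\text{and}\quad\langle\nu+\rho,\theta^\vee\rangle=p+1.$$
Let $\kappa$ be $\nu$ minus the weight of $v$. All weights $\eta$ of $E$ satisfy $|\langle\eta,\alpha_i^\vee\rangle|\leq t+2d-2<p$. So $f_i^r$ is injective on $E_\eta$ when $r=\langle\eta,\alpha_i^\vee\rangle\geq0$, and this shows that $\kappa$ is dominant. Let $N\subset E\otimes\kappa$ be the $B$-submodule generated by $v$. By \eqref{pres} there is a surjection $\pi:\Delta(\nu)\to N$ with $\pi(v_\nu)=v$.

We first show that
\begin{equation}\label{inj}
\pi\text{ is injective on }\Delta(\nu)_{\nu-\theta-r\alpha_i}\text{ for all }i\text{ and }r.
\end{equation}
An element of this weight space can be written as $x=\sum_{s=0}^{\nu_i}u_sf_i^{(s)}v_\nu$ with $u_s\in D_i$. After reordering the tensor factors we have $v=g_i\otimes v'$, and then
$$\pi(x)=\sum_s u_s\bigl(g_i\otimes f_i^{(s)}v'\bigr).$$
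Every nonzero weight of $\Dist(U^i)$ involves a simple root other than $\alpha_i$. So the component of $\pi(x)$ whose second factor has the weight of $f_i^{(s)}v'$ is $u_sg_i\otimes f_i^{(s)}v'$. Here $f_i^{(s)}v'\neq0$, because $s\leq\deg_iv'=\nu_i<p$. If $\pi(x)=0$, then all $u_s$ vanish by Lemma \ref{free}. This proves \eqref{inj}.

The weight $\nu-\omega_1$ lies on the upper wall of the lowest alcove. Hence $\Delta(\nu-\omega_1)$ is simple and $\Delta(\nu-\omega_1)\otimes V$ is tilting. Its Weyl factors are $\Delta(\nu)$, $\Delta(\nu-\theta)$, and some whose highest weights lie on that wall. By the linkage principle it has a summand $Y$ with an exact sequence
\begin{equation}\label{wall}
0\to\Delta(\nu)\to Y\to\Delta(\nu-\theta)\to0.
\end{equation}
The weight $\nu-\theta$ lies in the lowest alcove and $\nu$ is its mirror image in the wall. So $\Delta(\nu)$ is not simple, see \cite[II.7.18]{RAG}. Therefore it is not tilting, and \eqref{wall} does not split.

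Suppose that $\pi$ extends to a $B$-homomorphism $\varphi:Y\to N$. Lift $v_{\nu-\theta}$ to a weight vector $y\in Y$. As $\pi$ is surjective, we may change $y$ by an element of $\Delta(\nu)$ and assume $\varphi(y)=0$. For $r>\langle\nu-\theta,\alpha_i^\vee\rangle$ the vector $f_i^{(r)}y$ lies in $\Delta(\nu)$ and is killed by $\pi$. By \eqref{inj} it is zero. Now \eqref{pres} gives a $B$-homomorphism $\Delta(\nu-\theta)\to Y$ sending $v_{\nu-\theta}$ to $y$. This is an $SL_m$-homomorphism which splits \eqref{wall}, a contradiction. \qed

\section{The lower bound}

\subsection{A composition factor of a restricted dual Weyl module}
Let $m=2d+1$. For $GL_m$ take $\rho=(d,d-1,\dots,-d)$. Let $\sigma$ be obtained by moving each nonzero entry of $\rho$ one step towards $0$, in agreement with \eqref{sigma}.

\begin{lem}\label{factor}
Let $\zeta$ be a weight in the lowest alcove, so that $\zeta+\rho=(z_1,\dots,z_m)$ with $z_1>\cdots>z_m>z_1-p$. Define $\chi$ by
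$$\chi+\rho=(z_m,\dots,z_1)+p\rho.$$
Then $\chi$ is restricted and $[\nabla(\chi):L(\zeta+p\sigma)]=1$.
\end{lem}

\begin{proof}
Consecutive entries of $\chi+\rho$ differ by a number between $1$ and $p-1$, so $\chi$ is restricted. We use induction on $d$, the case $d=0$ being trivial.

Both $\rho$ and $\sigma$ lie in the root lattice. So $\chi=y\cdot\zeta$ and $\zeta+p\sigma=x\cdot\zeta$ for elements $x,y$ of the affine Weyl group. Let $s$ be the reflection in the upper wall of the lowest alcove. It replaces $z_1$ by $z_m+p$ and $z_m$ by $z_1-p$. Thus $x\cdot\zeta<xs\cdot\zeta$, and the translation principle \cite[II.7.18]{RAG} gives
$$[\nabla(y\cdot\zeta):L(x\cdot\zeta)]=[\nabla(ys\cdot\zeta):L(x\cdot\zeta)].$$
The vector $ys\cdot\zeta+\rho$ is obtained from $\chi+\rho$ by replacing its first entry by $z_1+p(d-1)$ and its last entry by $z_m-p(d-1)$. It is strictly decreasing, and its outer entries agree with those of $x\cdot\zeta+\rho$. So the multiplicity may be computed in the middle Levi subgroup $GL_{m-2}$. There it equals $1$ by induction.
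\end{proof}

\subsection{Adding exterior powers}
Now let $G$ be arbitrary with $p\geq2h-2$. Suppose that $\alpha_1,\dots,\alpha_{n-1}\in S$ form a diagram of type $A_{n-1}$. Let $m$, $t$ and $E$ be as in Section 3, and assume $m+t\leq n$. Write $P^r$ for the parabolic subgroup attached to $\{\alpha_1,\dots,\alpha_{r-1}\}$. Put $I=\{\alpha_1,\dots,\alpha_{m-1}\}$ and $P=P^m$. The derived group of $K_I$ is $SL_m$.

For parabolic subgroups $B\subset H\subset H'$ and an $H'_1H$-module $A$ we write
$$Z_{H'}(A)=\Ind_{H'_1H}^{G_1H}A.$$
As a $G_1$-module this is $\Ind_{H'_1}^{G_1}A$. Hence $Z_{H'}$ is exact and commutes with restriction to a smaller $H$, which justifies omitting $H$ from the notation. The tensor identity gives $Z_{H'}(A\otimes C^{(1)})=Z_{H'}(A)\otimes C^{(1)}$ for any $H$-module $C$.

\begin{prop}\label{inside}
There are a weight $\chi\in X$, restricted on $I$, and $G_1P$-modules $M_0\subset M_1$ such that
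\begin{enumerate}
\item $M_1$ embeds in $\hat Z_1(\chi)$ as a $G_1B$-module;
\item $M_1/M_0\cong\tilde E^{(1)}$, where $\tilde E$ is a $K_I$-module with weights in a single coset of $\Z I$ whose restriction to $SL_m$ is $E$.
\end{enumerate}
\end{prop}

\begin{proof}
For $m\leq r<m+t$ let $C_r$ be the $P^r$-module $(\mathrm{Lie}\,P^{r+1}/\mathrm{Lie}\,P^r)^*$. Its restriction to $SL_r$ is the dual of the natural module, so its nonzero exterior powers are simple. Put $\Omega_r=\Lambda^{m-a_{r-m+1}}C_r$. As a $P$-module, $\Omega_r$ has a composition factor whose restriction to $SL_m$ is $\Lambda^{a_{r-m+1}}V$.

By descending induction on $r$ from $m+t$ to $m$ we construct simple $P^r$-modules $A_r$ such that
\begin{enumerate}
\item[(a)] $|\langle\eta,\beta^\vee\rangle|\leq m+t-r$ for all weights $\eta$ of $A_r$ and all roots $\beta$ of $SL_r$;
\item[(b)] $Z_{P^r}(A_r)$ has the $G_1P^r$-subquotient $(\Omega_r\otimes\cdots\otimes\Omega_{m+t-1})^{(1)}$.
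\end{enumerate}
As $m+t\leq n\leq p$, condition (a) puts the highest weight of $A_r$ in the lowest alcove for $SL_r$. In particular, $A_r$ is simple for $P^r_1$. We start with $A_{m+t}=k$.

Suppose that $A_{r+1}$ is given, and let $Z'$ be the exact induction functor from $P^r$ to $P^{r+1}_1P^r$. It multiplies characters by $\prod_\eta(1-e^{p\eta})/(1-e^{\eta})$, where $\eta$ runs over the weights of $C_r$. Therefore
$$\sum_j(-1)^j\,\ch\, Z'(A_{r+1}\otimes\Lambda^jC_r)=\sum_j(-1)^j\,\ch\bigl(A_{r+1}\otimes(\Lambda^jC_r)^{(1)}\bigr).$$
(This is the Euler characteristic form of the Cartier isomorphism.) The modules on the right are pairwise nonisomorphic simple $P^{r+1}_1P^r$-modules, and the characters of simple modules are linearly independent. So $A_{r+1}\otimes\Omega_r^{(1)}$ is a composition factor of $Z'(A_r)$ for some $P^r$-composition factor $A_r$ of some $A_{r+1}\otimes\Lambda^jC_r$. This $A_r$ satisfies (a). By transitivity of induction, $Z_{P^r}(A_r)=Z_{P^{r+1}}(Z'(A_r))$ has the subquotient $Z_{P^{r+1}}(A_{r+1})\otimes\Omega_r^{(1)}$. This gives (b).

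Now apply Lemma \ref{factor} to the highest weight of $A_m$, viewing $\sigma$ in $\Z I$. We get $\chi$, restricted on $I$, such that $A_m\otimes L_I(\sigma)^{(1)}$ is a composition factor of $\nabla_I(\chi)$. By (b), the module $Z_P(\nabla_I(\chi))$ has the subquotient
$$(\Omega_m\otimes\cdots\otimes\Omega_{m+t-1}\otimes L_I(\sigma))^{(1)}.$$
Replacing each $\Omega_r$ by the composition factor mentioned above, we obtain a subquotient $M_1/M_0$ as in (2).

Finally, since $\chi$ is restricted on $I$, the $P_1$-socle of $\nabla_I(\chi)$ is $L_I(\chi)$. So the canonical map $\nabla_I(\chi)\to\Ind_B^{P_1B}\chi$ is injective. Applying $Z_P$ gives $Z_P(\nabla_I(\chi))\subset\hat Z_1(\chi)$, which proves (1).
\end{proof}

\subsection{The counterexamples}
The following contains Theorem \ref{main}(2).

\begin{thm}\label{general}
Let $n$ be sufficiently large, and suppose that the Dynkin diagram of $G$ contains $A_{n-1}$. Suppose
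$$2h-2\leq p\leq\tfrac12(n-26\log n)^2.$$
Then there are $\lambda\in X^+$ and a $G_1B$-submodule $F\subset\hat Z_1(\lambda)$ such that $\Ind_{G_1B}^GF$ has no $p$-filtration.
\end{thm}

\begin{proof}
Let $d$ be the least positive integer with $2d(d-1)\geq p$. Put $m=2d+1$ and $t=\lceil24\log m\rceil$. By minimality $m\leq\sqrt{2p}+4$. For large $n$, and hence large $p$, this implies both \eqref{range} and $m+t\leq n$. So Propositions \ref{bad} and \ref{inside} apply, and we keep their notation.

Choose $\xi\in X^+$ which agrees with $\kappa$ on the coroots of $I$ and is sufficiently large on all other simple coroots. Then $\lambda=\chi+p\xi$ is dominant and $\hat Z_1(\lambda)=\hat Z_1(\chi)\otimes p\xi$. The weights of $\tilde E$ lie in one coset of $\Z I$ and the unipotent radical of $P$ acts trivially on it. So $N$ is a $B$-submodule of $\tilde E\otimes\xi$. Put $F'=M_0\otimes p\xi$, and let $F\subset M_1\otimes p\xi$ be the preimage of $N^{(1)}$. Thus
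$$F'\subset F\subset\hat Z_1(\lambda)\quad\text{and}\quad F/F'\cong N^{(1)}.$$

We first consider $F'$. The $G_1P$-composition factors of $M_0$ have the form $L(\mu)\otimes L_I(\eta)^{(1)}$ with $\mu\in X_1$. Here $L(\mu)\otimes p\eta$ is a composition factor of $\hat Z_1(\chi)$. The weight estimate in \cite[Lemma 2.1]{A19} gives
$$\langle\eta,\theta^\vee\rangle\leq\langle\chi^1,\theta^\vee\rangle+h-2=h-2$$
for the highest root $\theta$ of $I$. Since $p\geq2h-2$, it follows that $L_I(\eta)=\nabla_I(\eta)$. So $L_I(\eta)\otimes\nabla_I(\xi)$ is filtered by modules $\nabla_I(\eta')$, and by our choice of $\xi$ all these $\eta'$ lie in $X^+$. By Kempf's vanishing theorem, $\Ind_B^G(L_I(\eta)\otimes\xi)$ has a good filtration and the higher induced modules vanish. Hence $\Ind_{G_1B}^GF'$ has a $p$-filtration and $R^1\Ind_{G_1B}^GF'=0$. We obtain an exact sequence
\begin{equation}\label{final}
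0\to\Ind_{G_1B}^GF'\to\Ind_{G_1B}^GF\to(\Ind_B^GN)^{(1)}\to0.
\end{equation}

Suppose that the middle term has a $p$-filtration. Applying $\Phi_0$ to \eqref{final} shows that $\Ind_B^GN$ has a good filtration. Let $\tilde\nu$ be the $T$-weight of the generator $v$ of $N$. It agrees with $\nu$ on $I$, and $\tilde\nu-\omega_1\in X^+$. By \eqref{pres} there is a $B$-homomorphism $\Delta(\tilde\nu)\to N$ sending $v_{\tilde\nu}$ to $v$. The cokernel of
$$\Delta(\tilde\nu)\subset\Delta(\tilde\nu-\omega_1)\otimes\Delta(\omega_1)$$
has a Weyl filtration. So by Frobenius reciprocity our homomorphism extends to the tensor product. Restrict the extension to the weight spaces with weights in $\tilde\nu+\Z I$. They form the $SL_m$-module $\Delta(\nu-\omega_1)\otimes V$, and the restriction extends $\pi$. This contradicts Proposition \ref{bad}.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The diagrams $B_n$, $C_n$ and $D_n$ contain $A_{n-1}$ and have $h\leq2n$. So in these types there are composition series which fail to induce $p$-filtrations for all primes from $2h-2$ up to $(\frac18-o(1))h^2$. By \cite{A19} there are none for $p\geq h(h-2)$.
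\item Let $M=\Ind_{G_1B}^GF$ be the module just constructed, and let $St$ be the Steinberg module. Then even $St\otimes M$ has no good filtration. Indeed, $Q(0)$ is a summand of $St\otimes St$. So for $\mu\in X^+$ the group $\Ext^1_G(\Delta(\mu),\Phi_0M)$ is a summand of $\Ext^1_G(St\otimes\Delta(\mu)^{(1)},St\otimes M)$, and $St\otimes\Delta(\mu)^{(1)}$ is a Weyl module. The proof above shows that the first group is nonzero for some $\mu$.
\end{enumerate}
\end{rem}

\begin{thebibliography}{BNPS3}

\bibitem[A01]{A01} H.~H.~Andersen, $p$-filtrations and the Steinberg module, J. Algebra 244 (2001), 664--683.

\bibitem[A19]{A19} H.~H.~Andersen, $p$-filtrations of dual Weyl modules, arXiv:1810.04052.

\bibitem[BNPS1]{BNPS1} C.~P.~Bendel, D.~K.~Nakano, C.~Pillen and P.~Sobaje, Counterexamples to the tilting and $(p,r)$-filtration conjectures, J. reine angew. Math. 767 (2020), 193--202.

\bibitem[BNPS2]{BNPS2} C.~P.~Bendel, D.~K.~Nakano, C.~Pillen and P.~Sobaje, On Donkin's tilting module conjecture II: Counterexamples, arXiv:2107.11615.

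\bibitem[BNPS3]{BNPS3} C.~P.~Bendel, D.~K.~Nakano, C.~Pillen and P.~Sobaje, On Donkin's tilting module conjecture III: New generic lower bounds, arXiv:2209.04675.

\bibitem[J80]{J80} J.~C.~Jantzen, Darstellungen halbeinfacher Gruppen und ihrer Frobenius-Kerne, J. reine angew. Math. 317 (1980), 157--199.

\bibitem[RAG]{RAG} J.~C.~Jantzen, \emph{Representations of Algebraic Groups}, second edition, Mathematical Surveys and Monographs 107, American Mathematical Society (2003).

\bibitem[KN]{KN} T.~Kildetoft and D.~K.~Nakano, On good $(p,r)$-filtrations for rational $G$-modules, J. Algebra 423 (2015), 702--725.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Introduction to Quantum Groups}, Progress in Mathematics 110, Birkh\"auser (1993).

\bibitem[PS]{PS} B.~Parshall and L.~Scott, On $p$-filtrations of Weyl modules, J. London Math. Soc. 91 (2015), 127--158.

\bibitem[W]{W} G.~Williamson, Schubert calculus and torsion explosion, J. Amer. Math. Soc. 30 (2017), 1023--1046.

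\end{thebibliography}
\end{document}
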